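\documentclass[11pt]{article}

\usepackage[a4paper,vmargin={25mm,25mm},hmargin={25mm,25mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{microtype}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\para}{\medskip\noindent}

\title{Bounded Buffon Discrepancy in Every Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
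\maketitle

\begin{abstract}
\noindent
Steinerberger asked whether every planar convex body contains sets of arbitrarily large length $L$ that meet each line the number of times predicted by Crofton's formula, up to a bounded error. He proved this for the disk, and Korsky obtained the error $O\left((\log L)^{3/2}\right)$ for bodies with piecewise $C^2$ boundary. We answer the question affirmatively for every convex body, with no regularity assumption. The sets are finite unions of segments of any prescribed total length, and the error bound depends only on the ratio of diameter to inradius. The proof bends chords along level sets of log-concave functions and places their endpoints by a multiscale rounding whose errors telescope.
\end{abstract}

\section{Introduction}

A convex body is a compact convex set $\Omega\subset\R^2$ with nonempty interior. Let $S\subset\Omega$ be a finite union of arcs, of length $L(S)=\cH^1(S)$. If the number of points in which a line $\ell$ meets $S$ is to be proportional to the length of $\ell\cap\Omega$, then Crofton's formula dictates the factor. The \emph{Buffon discrepancy} is the largest deviation from this prediction:
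\[
        \disc_\Omega(S)
        :=
        \operatorname*{ess\,sup}_{\ell}
        \left|
        \#(\ell\cap S)-
        \frac{2L(S)}{\pi|\Omega|}\cdot\cH^1(\ell\cap\Omega)
        \right|.
\]
The essential supremum refers to the motion-invariant measure on lines.

\para
This quantity is due to Steinerberger~\cite{Steinerberger}. He obtained the bound $O(L^{1/3})$ in every convex body, and the bound $O(1)$ in the disk by means of concentric circles. The first of his open problems asks whether $O(1)$ is possible in every convex body. Korsky lowered the general bound to $O(L^{1/5}(\log L)^{2/5})$ in~\cite{KorskyShift}, and reached $O((\log L)^{3/2})$ for piecewise $C^2$ boundaries in~\cite{KorskyChord}. All of these general constructions consist of full chords. Korsky also showed that full chords cannot do better than order $\log L$ in the disk, and he closed~\cite{KorskyChord} by asking whether other curves can achieve $O(1)$ in an arbitrary body. We show that they can.

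\begin{theorem}[Bounded discrepancy]\label{thm:main}
Let $\Omega\subset\R^2$ be a convex body with diameter $R$ and inradius $r$. There is a constant $C$, depending only on $R/r$, such that for every $L>0$ some finite union $S\subset\Omega$ of line segments satisfies $L(S)=L$ and
\[
        \disc_\Omega(S)\le C.
\]
\end{theorem}

\noindent
We deduce this from a version in which the factor of proportionality is prescribed.

\begin{theorem}[Prescribed density]\label{thm:density}
There is a constant $C$, depending only on $R/r$, such that for every $\lambda>0$ some finite union $S\subset\Omega$ of line segments satisfies
\[
        \left|\#(\ell\cap S)-\lambda\cH^1(\ell\cap\Omega)\right|\le C
        \qquad\text{for almost every line }\ell.
\]
\end{theorem}

\begin{remark}
Intersection counts are integers, so the discrepancy is at least $1/2$ for large $L$. Theorem~\ref{thm:main} therefore gives the exact order of the problem in every convex body.
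\end{remark}

\noindent
Two ideas come from the papers above. From~\cite{Steinerberger} we take the observation that a one-parameter family of convex curves can be discretized with bounded error. From~\cite{KorskyChord} we take the description of chords by their pairs of endpoints.

\para
We show that on a small rectangle in endpoint-pair space, the chords can be traded exactly for two one-parameter families of convex arcs (Section~\ref{sec:cells}). A line outside the rectangle cannot distinguish these arcs from straight chords, so it is affected only by the positions of their endpoints. The main difficulty is that one boundary point lies in the sides of an unbounded number of rectangles, and we cannot afford an error of one from each. In Sections~\ref{sec:corners} and~\ref{sec:tree} we arrange the rectangles so that their endpoint densities vary geometrically. The rounding results of Section~\ref{sec:rounding} then make the errors cancel. Apart from Crofton's formulas~\cite{Santalo}, the proof is self-contained.

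\section{Rounding Inputs}\label{sec:rounding}

This section is one-dimensional. It uses familiar devices: rounding with a carried remainder (compare~\cite{Tijdeman}), the single-server queue~\cite{Lindley}, and nested point sets of van der Corput type~\cite{Matousek}.

\para
Measures on $\R$ are finite and non-atomic, and we write $\nu(z)=\nu((-\infty,z])$. Point sets are finite and may contain repeated points. Put
\[
        D(Z,\nu)=\sup_W\left|\#(Z\cap W)-\nu(W)\right|,
        \qquad
        D^-(Z,\nu)=\sup_W\bigl(\nu(W)-\#(Z\cap W)\bigr),
\]
where $W$ ranges over intervals.

\begin{lemma}[Thinning]\label{lem:thin}
Suppose that $\nu'\le\theta\nu$ with $0<\theta\le1$, and that $D^-(Z,\nu)\le C$. Then some $Z'\subset Z$ satisfies
\[
        0\le \nu'(z)-\#\{x\in Z':x\le z\}\le1+\theta C
        \qquad\text{for all }z.
\]
In particular, $D(Z',\nu')\le1+\theta C$.
\end{lemma}

\begin{proof}
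Call the middle expression the deficit. Scan $Z$ from left to right, keeping a point whenever the deficit stays nonnegative. Given $z$, let $z'\le z$ be the last rejected point, or $-\infty$ if there is none. The deficit at $z'$ is less than $1$, and every point in $W=(z',z]$ was kept. So the deficit at $z$ is at most $1+\theta\nu(W)-\#(Z\cap W)\le1+\theta C$.
\end{proof}

\begin{lemma}[Allocation]\label{lem:allocate}
Let $D(Z,\nu)\le C$. Let $\nu_i$ be finitely many measures with $\sum\nu_i\le\nu$, carried by intervals $W_i$, and suppose that no point lies in more than $n$ of the $W_i$. Then there are disjoint sets $Z_i\subset Z\cap W_i$ with $D(Z_i,\nu_i)\le2^n(C+1)$.
\end{lemma}

\begin{proof}
Color the intervals greedily, from left to right, with $n$ colors so that intervals of one color are disjoint. Apply Lemma~\ref{lem:thin} with $\theta=1$ on each interval of the first color. For any interval $W$ we have $\#(Z_i\cap W)\le\nu_i(W)$ for each of these $i$, except when $W_i$ straddles the left end of $W$. There is at most one exception, and its excess is at most $C+1$. The unused points and the unused measure therefore satisfy $D^-\le2C+1$. Repeat with the other colors.
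\end{proof}

\begin{lemma}[Layers]\label{lem:layers}
Let $\nu_0\le\dots\le\nu_n$ and $t_1\le\dots\le t_{n+1}$. Suppose that for $1\le m\le n$,
\[
        \nu_{m-1}=\nu_m\ \text{ on }(-\infty,t_m),
        \qquad
        \nu_{m-1}\le\tfrac12\nu_m\ \text{ on }[t_{m+1},\infty).
\]
If $D(Z,\nu_n)\le C$, then there are sets $Z_0\subset\dots\subset Z_n=Z$ with $Z_m\setminus Z_{m-1}\subset[t_m,\infty)$ and $D(Z_m,\nu_m)\le3C+4$.
\end{lemma}

\begin{proof}
Obtain $Z_{m-1}$ from $Z_m$ by keeping all points in $(-\infty,t_m)$, thinning with $\theta=1$ on $[t_m,t_{m+1})$, and thinning with $\theta=1/2$ on $[t_{m+1},\infty)$. We claim that its discrepancies on these three intervals are at most $C$, $C+1$ and $C+3$. To the left of $t_{m+1}$ we have $Z_m=Z$ and $\nu_m=\nu_n$, which gives the first two bounds. By downward induction, $Z_m$ has discrepancy at most $2C+4$ on $[t_{m+1},\infty)$, which gives the third.
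\end{proof}

\noindent
We now turn to simultaneous rounding on nested intervals.

\begin{definition}[Interval forests]
An \emph{interval forest} is a finite rooted forest in which each node $u$ carries an interval $U_u=[l_u,r_u)$ and a measure $\rho_u$ on $U_u$. The intervals of the roots are disjoint, and those of the children of $u$ are disjoint subintervals of $U_u$. We write $v\prec u$ if $v$ is a strict ancestor of $u$. A \emph{rounding} assigns to each $u$ a point set in $U_u$. If $N_u(z)$ counts its points in $(-\infty,z]$, the \emph{error} of the rounding is
\[
        \sup_u\ \sup_{z\in U_u}\ \Bigl|\sum_{v\preceq u}\bigl(\rho_v(z)-N_v(z)\bigr)\Bigr|.
\]
\end{definition}

\noindent
Any set of nodes is itself an interval forest. If the nodes are divided into two classes that are rounded separately, the error is at most the sum of the two errors. If every descending path has at most $n$ nodes with $\rho_u\ne0$, then $N_u=\lfloor\rho_u\rfloor$ has error at most $n$.

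\begin{lemma}[Increasing densities]\label{lem:increasing}
If $\rho_u\ge3\sum_{v\prec u}\rho_v$ as measures on $U_u$ for every $u$, then there is a rounding with error at most $1$.
\end{lemma}

\begin{proof}
Put $\gamma_u(z)=\sum_{v\preceq u}\rho_v(z)$ for $z\in U_u$. We construct the integer-valued functions $c_u=\sum_{v\preceq u}N_v$ on $U_u$ so that $|c_u-\gamma_u|\le1$ and the following holds.
\begin{enumerate}[label=$(*)$]
\item Each jump of $c_u$ in the interior of $U_u$ has size one and occurs where $\gamma_u$ attains a value for the first time. The values of $\gamma_u$ at two such jumps differ by at least $1/2$.
\end{enumerate}
For a root, take $c_u=\lfloor\gamma_u\rfloor$. Now let $u$ have parent $v$. On $U_u$ the increments of $\gamma_u$ are at least four times those of $\gamma_v$. Hence the values of $\gamma_u$ at the jumps of $c_v$ in the interior of $U_u$ are $2$-separated. By linear interpolation there is a $\frac12$-Lipschitz function $f:\R\to[0,1)$ such that $x+f(x)$ is an integer at each of these values. Put
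\[
        \tilde c=\lfloor\gamma_u+f(\gamma_u)\rfloor,
        \qquad
        c_u=\max(\tilde c,c_v).
\]
The function $\tilde c$ satisfies $(*)$ and jumps wherever $c_v$ does. Thus $N_u=(\tilde c-c_v)_+$ is nondecreasing, and $c_u$ satisfies $(*)$. Finally, $|\tilde c-\gamma_u|\le1$ and $c_v\le\gamma_v+1\le\gamma_u+1$, so $|c_u-\gamma_u|\le1$.
\end{proof}

\begin{lemma}[Moving onto a given set]\label{lem:snap}
Suppose that an interval forest has a rounding with error at most $C$. Let $\nu\ge\sum_u\rho_u$ and $D^-(Z,\nu)\le1$. Then there is a rounding by pairwise disjoint subsets of $Z$ with error at most $3C+1$, in which no node has more points than before.
\end{lemma}

\begin{proof}
Treat each node after its ancestors. Move each point of $u$ in turn to the first unused point of $Z\cap U_u$ at or to the right of it, and delete it if there is none.

\para
Fix $u$ and $z\in U_u$, and consider only points belonging to nodes $v\preceq u$. Let $z_0\le z$ be the last point of $Z$ used by none of these nodes, or $-\infty$ if there is none. A point of $v$ that starts at or before $z_0$ is moved to the left of $z_0$. Indeed, $z_0\in U_v$, and $z_0$ is free when $v$ is treated, since only an ancestor of $v$ could have taken it earlier. So all points of $Z\cap(z_0,z]$ are occupied by points that started in $(z_0,z]$. At most $\nu((z_0,z])+2C$ points start there, and $Z$ has at least $\nu((z_0,z])-1$ points there. Hence $\sum_{v\preceq u}N_v(z)$ decreases by at most $2C+1$.
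\end{proof}

\noindent
The next proposition lets us combine arbitrarily many roundings without adding their errors. For a node $u$, put $\nu_u=\sum_{v\succ u}\rho_v$.

\begin{proposition}[Combining blocks]\label{prop:blocks}
Consider an interval tree whose root has $\rho=0$. Let some nodes be marked, including the root. The \emph{block} of a marked node $v$ consists of the unmarked nodes whose nearest marked ancestor is $v$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every block has a rounding with error at most $C$;
\item $\nu_w\le\frac12\nu_v$ on $U_w$ whenever $w$ is marked and $v$ is its nearest marked strict ancestor.
\end{enumerate}
Then the tree has a rounding with error at most $42C+34$. The root receives no points, and neither does an unmarked node that had none in \textup{(i)}.
\end{proposition}

\begin{proof}
\emph{Provisional points.} Going down the tree, we attach to each marked node $v$ a remainder $\omega_v\in[0,1)$, starting with $0$ at the root. On $U_v$ put
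\[
        n_v=\lfloor\omega_v+\nu_v\rfloor,
        \qquad
        d_v=\omega_v+\nu_v-n_v,
\]
and let $Z_v$ be the set of jumps of $n_v$. Then $0\le d_v<1$, $d_v=0$ on $Z_v$, and $D(Z_v,\nu_v)\le1$. By Lemma~\ref{lem:snap}, the block of $v$ has a rounding $(N_u)$ by disjoint subsets of $Z_v$ with error at most $C_1=3C+1$.

\para
Let $w$ be marked, with nearest marked strict ancestor $v$. For $z\in U_w$, put $e(z)=\sum_{v\prec u\prec w}(\rho_u(z)-N_u(z))$, and let $f(z)$ count the points of $Z_v\cap[l_w,z]$ that the block has not used. As measures on $U_w$,
\[
        \nu_v=\sum_{v\prec u\prec w}\rho_u+\rho_w+\nu_w.
\]
Therefore $d_v-e-\rho_w-\nu_w+f$ is constant on $U_w$. Write this constant as $\omega_w+j$ with $j\in\Z$ and $\omega_w\in[0,1)$. This defines $\omega_w$, and gives
\begin{equation}\label{eq:carry}
        d_v-e=\omega_w+\rho_w+\nu_w-(f-j)\qquad\text{on }U_w.
\end{equation}
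Hence $|f-j-n_w-\rho_w|\le C_1+1$. The function $g=(f-j)_+-n_w$ also satisfies $|g-\rho_w|\le C_1+1$, because $g\le0\le\rho_w$ wherever $f<j$. Define
\[
        N_w(z)=\max_{l_w\le x\le z}g(x)_+,
        \qquad
        \hat n_w=(f-j)_+-N_w.
\]
Since $\rho_w$ is nonnegative and nondecreasing,
\[
        |N_w-\rho_w|\le C_1+1,
        \qquad
        0\le n_w-\hat n_w=N_w-g\le2C_1+2.
\]
Moreover $\hat n_w$ is nonnegative and nondecreasing, since $N_w$ never increases by more than $(f-j)_+$ does.

\para
Let $\tau_w(z)$ be the $\hat n_w(z)$-th point of $Z_w$, with $\tau_w(z)=-\infty$ if $\hat n_w(z)=0$ or $z<l_w$. Then $\tau_w$ is a nondecreasing step function, and
\begin{equation}\label{eq:delay}
        \tau_w(z)\le z,
        \qquad
        \nu_w\bigl((\tau_w(z),z]\bigr)\le2C_1+3.
\end{equation}
If $\tau_w(z)>-\infty$, then $f(z)-j=N_w(z)+\hat n_w(z)$ and $\hat n_w(z)=\omega_w+\nu_w(\tau_w(z))$. In that case \eqref{eq:carry} becomes
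\begin{equation}\label{eq:block-error}
        \sum_{v\prec u\preceq w}\bigl(\rho_u(z)-N_u(z)\bigr)
        =d_v(z)-\nu_w\bigl((\tau_w(z),z]\bigr).
\end{equation}

\para
\emph{Final points.} Given $z$, let $v_0\prec v_1\prec\cdots$ be the marked nodes whose intervals contain $z$. Put $z_0=z$ and $z_i=\tau_{v_i}(z_{i-1})$. If $z\in U_u$ and the nearest marked strict ancestor of $u$ is $v_i$, set
\[
        \widehat N_u(z)=N_u(z_i).
\]
This is the counting function of a point set in $U_u$. We claim that these sets form the required rounding.

\para
Put $m_i=\nu_{v_i}((z_i,z])$, so that $m_0=0$. By \eqref{eq:delay} and (ii), $m_i\le2C_1+3+m_{i-1}/2$. Hence $m_i\le4C_1+6$ for all $i$. Fix $u$ with $z\in U_u$, and let $k$ be the largest index with $v_k\preceq u$ and $z_k>-\infty$. For $1\le i\le k$, apply \eqref{eq:block-error} at $z_{i-1}$ and add the mass in $(z_{i-1},z]$. This gives
\[
        \sum_{v_{i-1}\prec v\preceq v_i}\bigl(\rho_v(z)-\widehat N_v(z)\bigr)
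        =d_{v_{i-1}}(z_{i-1})+m_{i-1}-m_i.
\]
For $i\ge2$ the first term vanishes, because $z_{i-1}\in Z_{v_{i-1}}$. The sum over $i$ therefore telescopes, and has absolute value at most $1+m_k$.

\para
It remains to count the nodes $v$ with $v_k\prec v\preceq u$. Those whose nearest marked strict ancestor is $v_k$ have total provisional error at most $2C_1+1$ at $z_k$, and total mass at most $m_k$ in $(z_k,z]$. Any further nodes have $\widehat N_v(z)=0$, and their total mass to the left of $z$ is at most $m_{k+1}$. Altogether the error is at most $14C_1+20=42C+34$.
\end{proof}

\section{Chords and Tame Paths}\label{sec:chords}

Let $d\ell$ be the motion-invariant measure on lines, normalized so that the lines meeting a segment of length $h$ have measure $2h$. Fix $\lambda>0$ and put $d\mu=\frac\lambda2\,d\ell$. For lines written as $y=a+bx$,
\[
        d\mu=\frac\lambda2(1+b^2)^{-3/2}\,da\,db.
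\]
From now on, every statement about intersection counts refers to almost every line.

\para
Fix a convex polygon $P$, and identify a line meeting $P$ with the pair of endpoints of its chord. For a set $B$ of chords, let $X_B(\ell)$ be the $\mu$-measure of the chords in $B$ whose endpoints are separated by $\ell$. When $B$ contains all chords,
\begin{equation}\label{eq:crofton}
        X_B(\ell)=\lambda\cH^1(\ell\cap P).
\end{equation}
A finite family of paths \emph{realizes} $B$ if its total number of intersections with $\ell$ is $X_B(\ell)+O(1)$.

\para
An \emph{$M$-arc} is a union of consecutive edges of $P$ that, in suitable orthonormal coordinates, is the graph of a convex function $\phi$ with $|\phi'|\le M$. In Sections~\ref{sec:chords}--\ref{sec:tree} we work in a fixed $M$-arc. Implied constants depend only on $M$ and on the implied constants in the hypotheses, never on $P$ or $\lambda$. Put
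\[
        K=8(1+M^2)^{3/2}.
\]
On chords of the arc, the density of $\mu$ with respect to $da\,db$ varies by a factor of at most $K/8$.

\para
Let $I$ and $J$ be subarcs lying to the left and to the right of some vertex. Their inner endpoints are denoted by $p_0,q_0$ and their outer endpoints by $p_1,q_1$. Both arcs are ordered outward, and \emph{beyond} refers to this order. We write $I\times J$ for the set of chords joining them. Its \emph{marginals} are the distributions under $\mu$ of the endpoint in $I$ and of the endpoint in $J$. Sets $Z^-\subset I$ and $Z^+\subset J$ \emph{fit} $I\times J$ if their discrepancies with respect to the marginals are $O(1)$.

\begin{definition}[Tame paths]
A polygonal path from $p\in I$ to $q\in J$ is \emph{tame} for $I\times J$ if it is either
\begin{itemize}
\item the graph of a concave function lying on or below both lines $p_1q$ and $pq_1$, or
\item the graph of a convex function lying on or above both lines $p_0q$ and $pq_0$.
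\end{itemize}
\end{definition}

\noindent
A tame path remains tame when $I$ and $J$ are enlarged.

\begin{lemma}[Tame paths act like chords]\label{lem:tame}
A tame path from $p$ to $q$ lies in $P$, and a line $\ell\notin I\times J$ meets it exactly as often as it meets the chord $pq$. If sets that fit $I\times J$ are joined one-to-one by tame paths, then such a line meets these paths $X_{I\times J}(\ell)+O(1)$ times.
\end{lemma}

\begin{proof}
Consider the concave case; the other is symmetric. The path lies in the triangle $pqz\subset P$, where $z$ is the intersection of the chords $p_1q$ and $pq_1$. A line separating $p$ from $q$ meets the path once. Any other line that meets the path separates $z$ from both $p$ and $q$. It then separates $p$ from $p_1$ and $q$ from $q_1$, so it belongs to $I\times J$.

\para
For the last assertion, suppose for example that $\ell$ misses $I$. It then crosses a chord $pq$ exactly when $q$ lies in a fixed subarc of $J$, or in the complement of one. The count is thus controlled by the discrepancy on $J$.
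\end{proof}

\section{Thin Rectangles}\label{sec:cells}

For a point $z=(x,y)$ and a line $\ell$, let $f_z(\ell)=a+bx-y$ be the height of $\ell$ above $z$.

\begin{definition}[Thin rectangles]
A product $B=I\times J$ of closed arcs is \emph{$\eps$-thin} if it has coordinates $(\xi,\eta)\in[0,1]^2$ with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item For some function $\Delta>0$, the functions $\xi,\ \xi-1,\ \eta,\ \eta-1$ are positive constant multiples of $f_{p_0}/\Delta,\ f_{p_1}/\Delta,\ f_{q_0}/\Delta,\ f_{q_1}/\Delta$, respectively.
\item The arcs $I$ and $J$ are parametrized outward by $s,t\in[0,1]$ so that the chords through these points form the segments
\[
        \xi=s+j(s)\eta,
        \qquad
        \eta=t+k(t)\xi.
\]
Here $j$ and $k$ are concave, $\eps$-Lipschitz, and zero at $0$ and $1$.
\item On $B$ we have $d\mu=\Lambda w\,d\xi\,d\eta$, where $\Lambda>0$ is a constant and $\norm{w-1}_{C^2}\le\eps$.
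\end{enumerate}
\end{definition}

\noindent
The concavity of $j$ and $k$ expresses the convexity of $P$. No bound on their second derivatives is assumed. Let $F(s,t)$ be the measure of the chords with parameters in $[0,s]\times[0,t]$, and define
\begin{equation}\label{eq:G}
        G_2=\tfrac34\Lambda(1-\xi)(1-\eta),
        \qquad
        G_1=F-G_2-\tfrac34\Lambda(s+t-1).
\end{equation}

\begin{lemma}[Log-concavity]\label{lem:logconcave}
If $\eps$ is a sufficiently small absolute constant, then $G_1$ vanishes for $\xi\eta=0$, is log-concave in $(\xi,\eta)$, and is nondecreasing in $\xi$ and in $\eta$.
\end{lemma}

\begin{proof}
Take $\Lambda=1$. We may assume that $j$ and $k$ are smooth, since their Bernstein polynomials satisfy the same hypotheses and the conclusions pass to uniform limits. Abbreviate $j=j(s)$ and $k=k(t)$, and note that $0\le j\le\eps\xi$ and $0\le k\le\eps\eta$.

\para
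The region measured by $F$ is the rectangle $[0,\xi]\times[0,\eta]$ with two triangles removed, of areas $k\xi^2/2$ and $j\eta^2/2$. Let $w_0(\xi,\eta)$, $w_1(\xi,\eta,k)$ and $w_2(\xi,\eta,j)$ be the means of $w$ over the rectangle and the two triangles. Each is within $O(\eps)$ of $1$ in $C^2$. Substituting $s=\xi-j\eta$ and $t=\eta-k\xi$ in \eqref{eq:G} gives $G_1=\xi\eta H$, where
\[
        H=\Bigl(w_0-\frac34\Bigr)
        +\frac k\eta\Bigl(\frac34-\frac{\xi w_1}2\Bigr)
        +\frac j\xi\Bigl(\frac34-\frac{\eta w_2}2\Bigr)
        =\frac14+O(\eps).
\]

\para
Move along a line in the open square with constant velocity $(\dot\xi,\dot\eta)$, and put $V^2=(\dot\xi/\xi)^2+(\dot\eta/\eta)^2$. Differentiating $\eta=t+k(t)\xi$ gives
\[
        (1+k'\xi)\,\dot t=\dot\eta-k\dot\xi,
        \qquad
        (1+k'\xi)\,\ddot k=k''\dot t^{\,2}-2k'\dot k\dot\xi.
\]
Hence $\dot k=O(\eps\eta V)$. Since $k''\le0$, we also have the one-sided bound $\ddot k\le C\eps\eta V^2$. The corresponding bounds hold for $j$.

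\para
In $\ddot H$, the coefficient of $\ddot k$ is $\eta^{-1}\bigl(\frac34-\frac\xi2+O(\eps)\bigr)$, which lies in $(0,\eta^{-1})$. Likewise the coefficient of $\ddot j$ lies in $(0,\xi^{-1})$. All other terms of $\ddot H$ are $O(\eps V^2)$, and $\dot H=O(\eps V)$. Consequently
\[
        (\log G_1)''\le-V^2+\frac{\ddot H}{H}\le(-1+C\eps)V^2\le0.
\]
In either positive coordinate direction, $(\log G_1)'=V+O(\eps V)>0$.
\end{proof}

\noindent
We fix such an $\eps$ and call $\eps$-thin rectangles \emph{thin}.

\begin{proposition}[Realizing a thin rectangle]\label{prop:cell}
Let $B$ be thin, and let $Z^-,Z^+$ fit $B$. Then all but $O(1)$ of these points can be joined one-to-one by paths that are tame for $B$ and realize $B$.
\end{proposition}

\begin{proof}
Write $G_1$ and $G_2$ as functions of $(s,t)$. Since $j,k\ge0$, neither $\xi$ nor $\eta$ decreases when $s$ or $t$ increases. So $G_1$ is nondecreasing and $G_2$ is nonincreasing in both parameters. For $\ell=(s,t)\in B$ we have $X_B(\ell)=F(s,1)+F(1,t)-2F(s,t)$. By \eqref{eq:G}, this says
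\begin{equation}\label{eq:two-families}
\begin{aligned}
        X_B(\ell)
        ={}&\bigl[G_1(s,1)+G_1(1,t)-2G_1(s,t)\bigr]\\
        &+\bigl[G_2(s,0)+G_2(0,t)-2G_2(s,t)\bigr].
\end{aligned}
\end{equation}
Also by \eqref{eq:G}, the marginal on $I$ is the sum of the positive measures $dG_1(\cdot,1)$ and $-dG_2(\cdot,0)$, and similarly on $J$. Lemma~\ref{lem:allocate} assigns to these parts disjoint subsets of $Z^-$ and $Z^+$ with bounded discrepancy. We build one family of paths for each bracket in \eqref{eq:two-families}.

\para
List the points assigned to $G_1$ outward as $p^1,p^2,\dots$ and $q^1,q^2,\dots$. For some $C_1=O(1)$, the values of $G_1$ at the lines $p^iq_1$ and $p_1q^i$ are within $C_1$ of $i$. Fix $i>C_1+1$ such that both $p=p^i$ and $q=q^i$ exist. Put $c=i-C_1$ and $\cK=\{G_1\ge c\}$. This set contains $pq_1$ and $p_1q$. By Lemma~\ref{lem:logconcave} it is convex and upward closed in the $(\xi,\eta)$-square.

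\para
Let $\ell\in B$ satisfy $G_1(\ell)\le c-1$. By separation there is a function $c_1\xi+c_2\eta-c_3$, with $c_1,c_2\ge0$ and $c_1+c_2=1$, that is positive on $\cK$ and negative at $\ell$. Necessarily $0<c_3<1$, so this function is a nonnegative combination of $\xi,\xi-1,\eta,\eta-1$. By (T1) it is a positive multiple of $f_z/\Delta$ for some point $z$. Thus $z$ lies strictly above $\ell$ and strictly below every line of $\cK$.

\para
By compactness there is a finite set $E$ of points, all strictly below every line of $\cK$, such that every line of $B$ with $G_1\le c-1$ passes strictly below some point of $E$. These conditions persist under small perturbations of $E$. Let $\gamma_i$ be the least concave majorant of $p$, $q$ and the points of $E$ whose abscissas lie between those of $p$ and $q$. It is tame because $pq_1,p_1q\in\cK$.

\para
If $\ell\in B$ and $G_1(\ell)>i+C_1$, then $\ell$ passes above $p$, $q$ and $E$, and hence above $\gamma_i$. If $G_1(\ell)\le c-1$, then $\gamma_i$ is not entirely below $\ell$. To see this, we may assume that $p$ and $q$ are below $\ell$. Then $\ell$ lies above the line $p_1q$ to the right of $q$, and above $pq_1$ to the left of $p$. So a point of $E$ above $\ell$ has abscissa between those of $p$ and $q$.

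\para
It follows that $G_1(\ell)+O(1)$ of the paths $\gamma_i$ lie entirely below $\ell$. The number of intersections of $\ell$ with $\gamma_i$ is
\[
        \mathbf 1[p^i\text{ is below }\ell]+\mathbf 1[q^i\text{ is below }\ell]-2\cdot\mathbf 1[\gamma_i\text{ is below }\ell].
\]
Summing over $i$ gives the first bracket in \eqref{eq:two-families}, up to $O(1)$.

\para
The function $G_2$ is log-concave and nonincreasing, and vanishes on the outer sides of the square. The same construction, with above and below interchanged and with inner and outer interchanged, produces convex tame paths that give the second bracket. Only $O(1)$ points are left unused. Lines outside $B$ are covered by Lemma~\ref{lem:tame}.
\end{proof}

\section{Corners}\label{sec:corners}

In this section $I$ and $J$ are adjacent arcs meeting at a vertex, which we place at the origin. Let $b_0$ lie strictly between the slopes of the two edges at this vertex. For a point $z=(x,\phi(x))$ of $I\cup J$ with $x\ne0$, put
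\[
        u(z)=\frac1{|x|},
        \qquad
        \psi(z)=\frac{\phi(x)-b_0x}{|x|}>0.
\]
On each arc $u$ decreases outward, $\psi$ is nondecreasing outward, and $\psi$ is a convex function of $u$. For a line $y=a+bx$,
\begin{equation}\label{eq:height}
        u(z)f_z=a\,u(z)\pm(b-b_0)-\psi(z),
\end{equation}
with the plus sign on $J$ and the minus sign on $I$. Hence the chord $pq\in I\times J$ meets the vertical axis at height
\begin{equation}\label{eq:a}
        a(p,q)=\frac{\Psi}{\Upsilon},
        \qquad
        \Psi=\psi(p)+\psi(q)\le2M,
        \qquad
        \Upsilon=u(p)+u(q).
\end{equation}

\para
Let $\delta=\delta(M)$ be small. Take the Whitney partition of $(0,\infty)^2$ into the maximal half-open dyadic squares whose side is at most $\delta(x+y)$ at each of their points $(x,y)$. The side is then also at least $\delta(x+y)/3$. A \emph{cell} is the set of chords $pq$ for which $(\psi(p),\psi(q))$ lies in one given square and $(u(p),u(q))$ lies in another. By monotonicity, each cell is a product of subarcs. We ignore cells of measure zero. On a cell, $a$ varies by a factor less than $2$.

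\para
Call two chords \emph{nested} if both endpoints of one lie at or beyond the corresponding endpoints of the other. Between nested chords, $\Psi$ and $\Upsilon$ change in opposite directions. So if $a$ changes by a factor of at most $2K$, the same is true of $\Psi$ and of $\Upsilon$. This leaves only boundedly many choices for each of the two squares, and proves the following.
\begin{enumerate}[label=$(\dagger)$]
\item For any $\ell\in I\times J$, only $O(1)$ cells contain a chord that is nested with $\ell$ and whose height is within a factor $2K$ of that of $\ell$.
\end{enumerate}

\begin{lemma}[Cells are thin]\label{lem:cells-thin}
If $\delta$ is small enough in terms of $M$, the closure of every cell is thin.
\end{lemma}

\begin{proof}
In this proof $p_0,q_0$ are the inner endpoints of the cell, and $\Psi_0,\Upsilon_0$ are the values at $(p_0,q_0)$. Start with the coordinates
\[
        \xi=\frac{u(p_0)f_{p_0}}{\Psi_0},
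        \qquad
        \eta=\frac{u(q_0)f_{q_0}}{\Psi_0},
\]
which are affine in $(a,b)$. By \eqref{eq:height}, $a=(1+\xi+\eta)\Psi_0/\Upsilon_0$, and $b$ has partial derivatives $O(\Psi_0)=O(1)$. For $q$ in the right arc of the cell, put
\[
        \alpha=\frac{u(q_0)-u(q)}{\Upsilon_0},
        \qquad
        \beta=\frac{\psi(q)-\psi(q_0)}{\Psi_0}.
\]
Both lie in $[0,\delta]$, and $\beta$ is a convex nondecreasing function of $\alpha$. Again by \eqref{eq:height},
\[
        \frac{u(q)f_q}{\Psi_0}
        =\eta-\alpha(1+\xi+\eta)-\beta
        =(1-\alpha)(\eta-t-k\xi),
        \qquad
        k=\frac\alpha{1-\alpha},
        \quad
        t=\frac{\alpha+\beta}{1-\alpha}.
\]
The difference $t-k=(1+k)\,\beta\bigl(\frac k{1+k}\bigr)$ is convex and nondecreasing in $k$. So $k$ is a concave, nondecreasing, $1$-Lipschitz function of $t\in[0,t_1]$, with $k(0)=0$ and $t_1\le3\delta$. The left arc likewise gives $\xi=s+j(s)\eta$ for $s\in[0,s_1]$.

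\para
Divide $\xi,s$ by $s_1$ and $\eta,t$ by $t_1$. This replaces $k(t)$ by $s_1k(t_1t)/t_1$, and similarly for $j$. Both functions are now $3\delta$-Lipschitz on $[0,1]$. The gradient of $b$ is now $O(\delta)$, so (T3) holds with $O(\delta)$ in place of $\eps$.

\para
Finally, put $j_1=j(1)$ and $k_1=k(1)$, and apply the projective map
\[
        (\xi,\eta)\longmapsto
        \frac{\bigl((1+k_1)\xi,\ (1+j_1)\eta\bigr)}{1+k_1\xi+j_1\eta}.
\]
It is $O(\delta)$-close to the identity in $C^3$, takes the cell onto the unit square, and gives (T1). It takes the line $\eta=t+k\xi$ to $\eta=\tilde t+\tilde k\xi$, where
\[
        \tilde t=\frac{(1+j_1)t}{1+j_1t},
        \qquad
        \tilde k=\frac{1+j_1}{1+k_1}\cdot\frac{k(t)-k_1t}{1+j_1t}.
\]
This projective change of the $(t,k)$-plane preserves concavity. So $\tilde k$ is a concave, $O(\delta)$-Lipschitz function of $\tilde t$ that vanishes at $0$ and $1$. The same holds on the left.
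\end{proof}

\begin{proposition}[Realizing a corner]\label{prop:corner}
Let $Z^-$ and $Z^+$ be sets of interior points of $I$ and $J$ that fit $I\times J$ and have the same size. Then all their points can be joined one-to-one by paths that are tame for $I\times J$ and realize $I\times J$.
\end{proposition}

\begin{proof}
\emph{Bands.} Let $h_m=K^mh_0$. We take $h_0>0$ so small that the chords with $a<2h_1$ have measure at most $1$, and that $h_0<a(p_1,q)$ and $h_0<a(p,q_1)$ for all $p\in Z^-$ and $q\in Z^+$. For $m\ge1$, \emph{band $m$} consists of the cells with $h_m\le\inf a<h_{m+1}$. Band $0$ consists of the remaining cells. Only finitely many cells lie outside band $0$.

\para
Let $\nu_m$ be the marginal on $J$ of bands $0,\dots,m$. Let $t_m$ be the first point $q\in J$ with $a(p_1,q)\ge h_m$, or $q_1$ if there is none. Then $\nu_{m-1}=\nu_m$ before $t_m$. If we describe a chord by its height $a$ and the abscissa $x$ of its right endpoint $q$, then
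\[
        da\,db=\frac{a+x\phi'(x)-\phi(x)}{x^2}\,da\,dx,
        \qquad
        0<a<a(p_1,q),
\]
and this density is increasing in $a$. Bands $0,\dots,m-1$ contain only chords with $a<2h_m$, while bands $0,\dots,m$ contain all chords with $a<Kh_m$. Beyond $t_{m+1}$ we therefore have $\nu_{m-1}\le\frac K8\cdot\frac2K\cdot\nu_m\le\frac12\nu_m$.

\para
Lemma~\ref{lem:layers} now distributes $Z^+$ among the bands so that, for every $m$, the points in bands $0,\dots,m$ have bounded discrepancy with respect to $\nu_m$. Do the same with $Z^-$. Give each point $z$ of band $m$ the \emph{label} $h(z)=h_m$. By the location of the layers and the choice of $h_0$,
\begin{equation}\label{eq:labels}
        h(q)\le a(p_1,q),
        \qquad
        h(p)\le a(p,q_1)
        \qquad(p\in Z^-,\ q\in Z^+).
\end{equation}

\para
\emph{Paths.} Chords with a common endpoint are nested. So by $(\dagger)$, the arcs of the cells in a band $m\ge1$ have bounded overlap. Lemma~\ref{lem:allocate} gives each such cell $B$ its own subsets of the points of that band, fitting $B$. Apply Proposition~\ref{prop:cell} to each of these cells.

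\para
Equally many points of $Z^-$ and $Z^+$ remain unjoined. List them on each side in decreasing order of label, and pair them in that order. Join a pair $p,q$ by the \emph{broken chord} through $(0,h)$, where $h=\min(h(p),h(q))$. It is tame by \eqref{eq:labels}. Lemma~\ref{lem:tame} now handles all lines outside $I\times J$.

\para
\emph{Counting.} Fix $\ell\in I\times J$, of height $a$. The \emph{fan count} of a labeled point $z$ is $1$ if $\ell$ separates $z$ from $(0,h(z))$, and $0$ otherwise. Label both endpoints of every chord in band $m$ by $h_m$. For a cell $B$, let $Y_B$ be the integral over $B$ of the sum of the two fan counts. We make three observations.

\para
First, the total fan count of $Z^-\cup Z^+$ is $\sum_BY_B+O(1)$. Indeed, on each arc it counts the points with label less than $a$ that lie beyond the endpoint of $\ell$, together with the points with label greater than $a$ that lie before it. Both numbers are controlled by the choice of the layers.

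\para
Second, the intersection count of a broken chord equals the fan count of its two endpoints, unless their labels lie on opposite sides of $a$. Each cell uses equally many points from the two sides. The number of exceptional pairs is therefore the difference between the numbers of points of $Z^-$ and of $Z^+$ with label greater than $a$. This is $O(1)$, since both are within $O(1)$ of the mass of the same bands.

\para
Third, let $pq$ be a chord in band $m\ge1$. It passes on or above $(0,h_m)$. So the fan count of its two endpoints equals its number of intersections with $\ell$, unless $h_m<a$ and both $p$ and $q$ lie above $\ell$. In that case $pq$ is nested with $\ell$, and
\[
        a<a(p,q)<2Kh_m<2Ka.
\]
By $(\dagger)$, only $O(1)$ cells contain such a chord or contain $\ell$. For every other cell $B$ outside band $0$ we have $X_B(\ell)=Y_B$, and by Lemma~\ref{lem:tame} the intersection count of its paths equals the fan count of their endpoints. For each exceptional cell, the intersection count is $X_B(\ell)+O(1)$ and the fan count is $Y_B+O(1)$.

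\para
Band $0$ has mass at most $1$. The total number of intersections is therefore
\[
        \sum_BY_B+\sum_B\bigl(X_B(\ell)-Y_B\bigr)+O(1)=X_{I\times J}(\ell)+O(1).
        \qedhere
\]
\end{proof}

\section{The Splitting Tree}\label{sec:tree}

Let $\Gamma$ be an $M$-arc. We split it repeatedly at vertices until only edges remain. This produces a binary tree of subarcs, in which each non-leaf $A$ has a left child $I_A$ and a right child $J_A$. Up to a null set, the corners $I_A\times J_A$ partition the chords of $\Gamma$. We choose the splits so that Proposition~\ref{prop:blocks} applies.

\para
Identify points of $\Gamma$ with their abscissas, and let $b(s,t)$ be the slope of the chord from $s$ to $t$. For $s<z<t$, put
\[
        \beta(s,z)=\phi'(z)-b(s,z),
        \qquad
        \alpha(z,t)=b(z,t)-\phi'(z).
\]
For an arc $A$, let $\nu_A$ and $\nu'_A$ be the distributions of the right and left endpoints of the chords of $A$. For lines through the point $z$ we have $da\,db=|\phi'(z)-b|\,dz\,db$. Hence the right endpoints of the chords that start in $[s,s']$ have density, at $z>s'$,
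\begin{equation}\label{eq:row-density}
        \vartheta\cdot\frac\lambda4\bigl(\beta(s,z)^2-\beta(s',z)^2\bigr)
        \qquad\text{for some }\vartheta\in[8/K,1].
\end{equation}
In the same sense, $\nu_{[s,t]}$ and $\nu'_{[s,t]}$ have densities $\frac\lambda4\beta(s,z)^2$ and $\frac\lambda4\alpha(z,t)^2$.

\para
We now define a \emph{left round} on an arc $A_0$ with at least two edges. Place the origin at its left endpoint. The \emph{depth} of a line is the distance by which it passes below the origin. Let $\kappa(z)=z\phi'(z)-\phi(z)$ be the depth of the edge containing $z$, and let $\kappa(s,t)$ be the depth of the chord from $s$ to $t$. The depths of successive edges increase strictly from $0$. Integrating $(\phi(x)/x)'=\kappa(x)/x^2$ gives, for $0<s<t$,
\[
        \kappa(s,t)\int_s^t\frac{dx}{x^2}=\int_s^t\kappa(x)\,\frac{dx}{x^2}.
\]
So $\kappa(s,t)$ is an average of edge depths, and is nondecreasing in $s$ and in $t$. Also $\kappa(0,z)=0$, and
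\begin{equation}\label{eq:depth}
        \beta(s,z)=\frac{\kappa(z)-\kappa(s,z)}z,
        \qquad
        \alpha(z,t)=\frac{\kappa(z,t)-\kappa(z)}z.
\end{equation}

\para
The round begins by splitting off the first edge and declaring the rest \emph{active}. An active arc $[s,t]$ with at least two edges is treated as follows.
\begin{enumerate}
\item Its \emph{low part} consists of the edges of depth less than $\kappa(s,t)/K$, and its \emph{high part} of those of depth greater than $K\kappa(s,t)$. The other edges form its \emph{middle part}. Parts may be empty, but neither the low nor the high part is the whole arc.
\item Split off the high part, and then the low part, omitting trivial splits. These two parts become active.
\item With $O(1)$ further splits, cut the middle part into \emph{finished} arcs, on each of which the edge depths vary by a factor of at most $1+1/K$.
\end{enumerate}
A \emph{right round} is the mirror image of a left round. To build the tree, apply a left round to $\Gamma$. Then apply to every finished arc with at least two edges a round of the type opposite to the one that produced it, and continue in this way.

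\begin{lemma}[Densities in a left round]\label{lem:round}
In a left round on $A_0$, the following inequalities hold on $A$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A$ is finished, then $\nu_A\le\frac12\nu_{A_0}$.
\item If $A$ is the high part of $A'$, then $\nu_{A'}-\nu_A\ge3(\nu_{A_0}-\nu_{A'})$.
\item If $A$ is the low part of $A'$, then $\nu'_A\le\frac12\nu'_{A'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=[s',t']$ and $A'=[s,t]$, and let $z\in A$. We use \eqref{eq:row-density} and \eqref{eq:depth}.

\para
In (a), $\kappa(z)-\kappa(s',z)\le\kappa(z)/K$, so $\beta(s',z)\le\beta(0,z)/K$. The ratio of the densities is at most $(K/8)K^{-2}$.

\para
In (b), $\kappa(s',z)\ge K\kappa(s,t)\ge K\kappa(s,z)$. The quantity
\[
        \beta(0,z)^2-\beta(s,z)^2=\frac{\kappa(s,z)\bigl(2\kappa(z)-\kappa(s,z)\bigr)}{z^2}
\]
therefore grows by a factor of at least $K/2$ when $s$ is replaced by $s'$. It remains to note that $(8/K)(K/2-1)\ge3$.

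\para
In (c), $\kappa(z,t')\le\kappa(s,t)/K\le\kappa(z,t)/K$. So $\alpha(z,t')\le\alpha(z,t)/K$, and we conclude as in (a).
\end{proof}

\noindent
Suppose that sets $Z_A^-\subset I_A$ and $Z_A^+\subset J_A$ are given for each non-leaf $A$. For $z\in J_A$, let $e_A(z)$ be the measure of the chords of $I_A\times J_A$ that end beyond $z$, minus the number of points of $Z_A^+$ beyond $z$. For $z\in I_A$, define $e_A(z)$ in the same way using $Z_A^-$.

\begin{lemma}[Placing the endpoints]\label{lem:endpoints}
The sets $Z_A^\pm$ can be chosen so that $\#Z_A^-=\#Z_A^+$, all their points are distinct and are not vertices, and for every non-leaf $A$ and almost every $z\in A$,
\begin{equation}\label{eq:partial-sums}
        \sum_{A'\supseteq A,\ z\in J_{A'}}e_{A'}(z)=O(1),
        \qquad
        \sum_{A'\supseteq A,\ z\in I_{A'}}e_{A'}(z)=O(1).
\end{equation}
In particular, $Z_A^-$ and $Z_A^+$ fit $I_A\times J_A$.
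\end{lemma}

\begin{proof}
Read $\Gamma$ from right to left, and regard the tree of arcs as an interval tree. Let $\rho_{J_A}$ be the marginal of $I_A\times J_A$ on $J_A$, and let $\rho=0$ on the root and on left children. Then the sum of $\rho$ over the strict descendants of $A$ is $\nu_A$, in agreement with Section~\ref{sec:rounding}.

\para
Mark the root, the finished arcs of left rounds, and the low parts of right rounds, except that single edges other than the root are never marked. Condition (ii) of Proposition~\ref{prop:blocks} follows from Lemma~\ref{lem:round}(a), the mirror image of (c), and the fact that $\nu_A$ decreases down the tree.

\para
To check (i), follow a descending path in a block. It traverses at most part of one right round, followed by one left round.
\begin{itemize}
\item In the right round, high parts are left children and have $\rho=0$. Once the path turns away from a high part, it reaches a low part or a finished arc in $O(1)$ steps, and a low part ends the block.
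\item In the left round, the steps leading to a low part go to left children. A middle part is entered at most once, and accounts for $O(1)$ steps.
\end{itemize}
Thus, apart from high parts of the left round, the path has only $O(1)$ nodes with $\rho\ne0$. By Lemma~\ref{lem:round}(b), the high parts of left rounds in the block satisfy the hypothesis of Lemma~\ref{lem:increasing}. Rounding them by that lemma, and the other nodes by $\lfloor\rho\rfloor$, proves (i).

\para
Proposition~\ref{prop:blocks} gives a rounding with bounded error, in which unmarked left children have no points. The left children that share the left endpoint of $\Gamma$ have $\nu_A=\nu_\Gamma$ on $A$, so they are unmarked. Every other left child shares its left endpoint with a unique right child above it.

\para
Let $Z_A^+$ consist of the points of $J_A$ and of all left children sharing its left endpoint. Such a left child contributes nothing beyond $z$ unless it contains $z$. So the first sum in \eqref{eq:partial-sums} is one of the partial sums controlled by the rounding. Nothing above used the type of the first round, so the mirror argument gives the sets $Z_A^-$.

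\para
Move all points slightly inward, so that they become distinct and avoid the vertices. Each new count at $z$ lies between the old counts at $z$ and at a nearby point, so \eqref{eq:partial-sums} persists. Taking differences gives $e_A=O(1)$, so the sets fit, and $\#Z_A^+-\#Z_A^-=O(1)$. Add $O(1)$ points to the smaller set, very near the splitting vertex of $A$. This changes $e_A$ only in a small neighborhood of that vertex. These neighborhoods can be taken disjoint, so each sum in \eqref{eq:partial-sums} changes by $O(1)$.
\end{proof}

\begin{proposition}[Realizing an arc]\label{prop:arc}
The set of all chords of an $M$-arc can be realized by polygonal paths in $P$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:corner} to every corner $I_A\times J_A$, with the sets from Lemma~\ref{lem:endpoints}. Let $\ell$ meet $\partial P$ at $x$ and $y$. At most one corner contains $\ell$, and that corner contributes an error $O(1)$. For any other corner, Lemma~\ref{lem:tame} shows that $X_{I_A\times J_A}(\ell)$ minus the intersection count is exactly
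\[
\begin{cases}
        0, & x,y\notin A,\\
        e_A(x), & x\in A,\ y\notin A,\\
        e_A(y), & y\in A,\ x\notin A,\\
        e_A(x)-e_A(y), & x<y\text{ both in }J_A,\\
        e_A(y)-e_A(x), & x<y\text{ both in }I_A.
\end{cases}
\]
The arcs containing $x$ form a path from the root, as do those containing $y$. The arcs containing both form the common initial part of these paths. The total error is therefore a signed combination of boundedly many sums of the form \eqref{eq:partial-sums}.
\end{proof}

\section{The Uniform Upper Bound}

We now prove Theorems~\ref{thm:density} and~\ref{thm:main}. Place the origin at the center of an inscribed disk of radius $r$. Then $\Omega$ lies in the disk of radius $R$ about the origin.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Choose points on $\partial\Omega$ so densely that their convex hull $P_0$ contains the disk of radius $r/2$ about the origin, and each component of $\Omega\setminus P_0$ has diameter at most $1/\lambda$. A line meets $\Omega\setminus P_0$ in at most two intervals, so
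\[
        0\le\lambda\cH^1(\ell\cap\Omega)-\lambda\cH^1(\ell\cap P_0)\le2.
\]

\para
Every edge of $P_0$ makes an angle of at least $\theta=\arcsin(r/2R)$ with the radius to any of its points. Cut $P_0$ into sectors by $n=\lceil4\pi/\theta\rceil$ equally spaced rays from the origin. The boundary of a sector $P$ consists of two radial edges and an outer arc. On the union of any two of these three pieces, the normals fill an angle of at most $\pi-2\pi/n$. Each such union is therefore an $M$-arc, with $M=\cot(\pi/n)$.

\para
The chords of $P$ consist of the chords of the outer arc and three corners, one for each pair of pieces. Realize the former by Proposition~\ref{prop:arc}. Realize each corner by Proposition~\ref{prop:corner}, using equally many points near the integer quantiles of its two marginals. By \eqref{eq:crofton}, the resulting paths meet $\ell$ a total of $\lambda\cH^1(\ell\cap P)+O(1)$ times. Summing over the $n$ sectors gives the required estimate for intersections counted with multiplicity. The constant depends only on $R/r$.

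\para
It remains to ensure that no two segments overlap. In each sector, fix all path endpoints first, distinct and away from the vertices. Every segment is then either a chord between two of these endpoints or has a bend point as one of its ends. The bend points in Proposition~\ref{prop:cell} can be perturbed freely, and the points $(0,h_m)$ in Proposition~\ref{prop:corner} can be moved by varying $h_0$. Choose them in turn to avoid the finitely many lines through two earlier points. For the points $(0,h_m)$ we exempt the vertical axis itself, which contains none of their segments. Then no two segments in a sector are collinear, and all paths lie in the interior of their sector except at their endpoints. The union $S$ of all the paths has the required intersection counts for almost every line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We correct the length by adding segments, as in~\cite{KorskyShift}. Let $C$ be the constant of Theorem~\ref{thm:density}, and put
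\[
        \lambda=\frac{(2L-2\pi RC)_+}{\pi|\Omega|}.
\]
Let $S_0$ be the set given by that theorem, with $S_0=\varnothing$ if $\lambda=0$. Crofton's formulas state that
\[
        \int\#(\ell\cap S_0)\,d\ell=2L(S_0),
        \qquad
        \int\cH^1(\ell\cap\Omega)\,d\ell=\pi|\Omega|.
\]
The lines meeting $\Omega$ have measure at most $2\pi R$. Hence $\bigl|2L(S_0)-\lambda\pi|\Omega|\bigr|\le2\pi RC$, and so
\[
        0\le L-L(S_0)\le2\pi RC.
\]
Add at most $2\pi RC/r+1$ segments of length at most $r$, in general position in the inscribed disk, to obtain a set $S$ of length exactly $L$. Each new segment changes an intersection count by at most one. Also
\[
        \left|\frac{2L}{\pi|\Omega|}-\lambda\right|\cdot\cH^1(\ell\cap\Omega)
        \le\frac{2RC}{\pi r^2}\cdot R.
\]
Therefore
\[
        \disc_\Omega(S)\le C+\frac{2\pi RC}r+1+\frac{2R^2C}{\pi r^2},
\]
which depends only on $R/r$.
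\end{proof}

\section{Further Comments}

Theorem~\ref{thm:density} is additive in the domain, because $\lambda$ can be chosen the same in every piece. Bounded discrepancy is therefore also attainable in any finite union of convex bodies with disjoint interiors, and in particular in every nonconvex polygonal region. In the disk, the construction gives sets of bounded discrepancy made of straight segments. Together with the lower bound in~\cite{KorskyChord}, this shows that the logarithm there comes from requiring each segment to run from boundary to boundary.

\para
We have made no attempt to optimize the constant, and we do not know whether it can be made independent of $R/r$. The dependence enters through the slope bound $M$ and the number of sectors, and again in the length correction. The higher-dimensional problems posed in~\cite{Steinerberger} are not addressed here.

\end{document}
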